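# Self-attention on the circle synchronizes in logarithmic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study self-attention dynamics on the circle at any fixed inverse temperature $\beta>-2/3$, $\beta\neq0$. We prove that $n$ randomly initialized tokens synchronize in time $O(\log n)$, which is optimal. We also prove that the mean-field equation converges exponentially fast to a Dirac mass for an open, dense, full-measure set of initial densities. The threshold $-2/3$ is sharp. One ingredient holds on spheres of every dimension: the attention energy has finitely many critical points up to isometry.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\beta\ne0$. Put
$$W(x)=\beta^{-1}e^{\beta\cos x},\qquad f(x)=-W'(x)=\sin x\,e^{\beta\cos x}.$$
For a probability measure $\mu$ on $\mathbb T$, let $U_\mu=W*\mu$ and $v_\mu=U_\mu'/Z_\mu$. Here $Z_\mu=1$ in the *unnormalized* model and $Z_\mu=\beta U_\mu$ in the *softmax* model. Results apply to both models unless stated otherwise. The self-attention dynamics of [GLPR] and its mean-field equation are
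$$\dot x_i=v_{\mu^n_t}(x_i),\qquad \mu^n_t=\frac1n\sum_{j}\delta_{x_j(t)},\tag{1}$$
$$\partial_t\mu_t+\partial_x(\mu_t v_{\mu_t})=0.\tag{2}$$
Both increase the energy $E(\mu)=\frac12\int U_\mu\,d\mu$, whose maximizers are the Dirac masses. We call $\mu$ *stationary* if $v_\mu=0$ on its support. We write $d_1$ for the 1-Wasserstein distance.

### Previous results

**Finitely many tokens.** On $\mathbb S^{D-1}$ with $D\ge3$ and $\beta\ge 0$, almost every trajectory synchronizes [MTG, CRMB, GLPR]. Polyanskiy, Rigollet and Yao [PRY] proved this on the circle for $\beta\ge-0.16$. They also showed that it fails for $\beta<-2/3$ and large $n$.

These results give no bound on the synchronization time. Exponential convergence is known for tokens starting in a hemisphere [GLPR]. At large $\beta$, uniformly initialized tokens first develop a multi-cluster pattern at time of order $\log n$ [BPA], and clustered states are metastable [GKPR].

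**The mean-field equation.** Morales and Poyato [MP] proved exponential convergence for the Kuramoto model, $\beta=0$. Chen, Lin, Polyanskiy and Rigollet [CLPR] proved it in every dimension for $L^2$ densities with nonzero mean, provided $|\beta|$ is below a threshold depending on the density.

For large $\beta$, [CLPR] gives a density on the circle that does not synchronize. That paper also shows that $E$ satisfies no Łojasiewicz inequality. It notes that no center-stable manifold theorem is available, and that even convergence to a single stationary measure is unclear. Uniform-in-time propagation of chaos for $\beta=0$ is proved in [CLP].

### New results

**Theorem 1 (logarithmic synchronization time).** *Let $\beta>-2/3$, $\beta\neq0$. There are $C,c>0$, depending only on $\beta$, with the following property. Let $n\ge2$ and $M\ge1$. Suppose $x(0)$ has a density $p$ on $\mathbb T^n$ with*
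$$\|p(\cdot+y)-p\|_{L^1}\le M\|y\|_\infty\qquad(y\in\mathbb R^n).\tag{3}$$
*Then for every $t\ge C\log(nM)$, with probability at least $1-e^{-ct}$,*
$$\max_{i,j}\operatorname{dist}(x_i(s),x_j(s))\le e^{-cs}\qquad\text{for all }s\ge t.$$

Condition (3) holds with $M$ polynomial in $n$ for i.i.d. samples from any fixed density of bounded variation. It also holds for an arbitrary configuration perturbed by independent Gaussian noise of size $n^{-O(1)}$.

The order $\log n$ is optimal. For i.i.d. uniform tokens, with high probability every gap is at most $n^{-1/2}$, and gaps grow by a factor of at most $e^{Ct}$. So their synchronization time is $\Theta_\beta(\log n)$.

For an integer $k\geq 0$, let $\mathcal D^k$ be the set of positive $C^k$ probability densities. It is open in the affine Banach space $\{\rho\in C^k(\mathbb T):\int\rho=1\}$. A *Lipschitz hypersurface* in this space is the graph of a Lipschitz function over a closed hyperplane.

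**Theorem 2 (the mean-field equation).**

(a) *For every $\beta\ne0$ and every $\mu_0$, the solution of (2) converges weakly to a stationary measure. In the softmax model this holds after a time-dependent rotation.*

(b) *Let $\beta>-2/3$, $\beta\ne0$. The set $\mathcal G\subset\mathcal D^k$ of initial densities whose solution converges to a Dirac mass is open and dense. Its complement is covered by countably many Lipschitz hypersurfaces, and is null for every nondegenerate Gaussian measure. For $\rho\in\mathcal G$,*
$$d_1(\mu_t,\delta_{x_\infty})\le C(\rho,\beta)\,e^{-c(\beta)t}.$$

(c) *In the unnormalized model, tokens sampled i.i.d. from $\rho\in\mathcal G$ satisfy $\sup_{t\ge0}d_1(\mu_t^n,\mu_t)\to0$ almost surely.*

An exceptional set is unavoidable in (b), since $\pi$-periodic densities never synchronize.

**Theorem 3 (the sharp threshold).** *Let $-2/3<\beta<0$, and let $\mu=\sum_{i=1}^q m_i\delta_{\theta_i}$ be stationary with $q\ge2$ distinct atoms. Then*
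$$Q(\xi)=\sum_{i,j}m_im_jf'(\theta_i-\theta_j)(\xi_i-\xi_j)^2$$
*is negative for some $\xi\in\mathbb R^q$.*

For $\beta>0$, the same statement is [PRY, Theorem 6.1], whose hypothesis is verified in [PRY, Section 5]. This is the only result on attention dynamics that our proofs use. Together with the counterexample in [PRY], Theorem 1 identifies $-2/3$ as the threshold for global synchronization.

**Theorem 4 (finitely many equilibria).** *For all $D\ge2$, $\beta\ne0$ and $m_1,\dots,m_q>0$, the function $\sum_{i<j}m_im_je^{\beta\langle x_i,x_j\rangle}$ on $(\mathbb S^{D-1})^q$ has finitely many critical points modulo $O(D)$.*

Theorems 1–3 concern only the circle. The constants in Theorems 1 and 2 come from compactness and are not explicit. We do not treat the endpoint $\beta=-2/3$ or the classical case $\beta=0$.

**Strategy.** Theorem 4 yields a substitute for the Łojasiewicz inequality that is uniform in $n$: a trajectory that gains little energy moves little (Section 4). So a trajectory lingers near a bounded number of equilibria. Near each one we prove a stable-manifold estimate, again uniform in $n$ (Section 5). The main difficulty is that a small fraction of tokens may be far from equilibrium, so the dynamics is not a small perturbation of its linearization in operator norm.

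## 2. Proof of Theorem 4

We use the differential-algebraic method of Ax [Ax]. Let $F$ be the fraction field of the complex-valued analytic functions on an open interval, with derivation $\partial=d/ds$. Let $\mathrm d:F\to\Omega_{F/\mathbb C}$ be the universal derivation into Kähler differentials. We need the following fact ([Ax, Lemma 4], [Ro, Proposition 4]).

> If $c_1,\dots,c_m\in\mathbb C$ are linearly independent over $\mathbb Q$, and $\sum_l c_l\,\mathrm du_l/u_l=\mathrm dv$ with $u_l\in F^\times$ and $v\in F$, then every $u_l$ is constant.

For analytic $y$, set $\omega(y)=e^{-y}\,\mathrm d(e^y)-\mathrm dy$. The map $\omega$ is $\mathbb Q$-linear and kills constants.

**Lemma 5 (Ax).** *If $b_1,\dots,b_\ell$ are analytic and $\mathbb Q$-linearly independent modulo constants, then the $\omega(b_k)$ are linearly independent over $F$.*

*Proof.* The Lie derivative $\mathcal L(a\,\mathrm db)=\partial a\,\mathrm db+a\,\mathrm d(\partial b)$ kills every $\omega(y)$. Take a shortest nontrivial relation $\sum a_k\omega(b_k)=0$, with one coefficient equal to $1$. Applying $\mathcal L$ gives a shorter relation, so all $a_k$ are constants.

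Write $a_k=\sum_l n_{kl}c_l$ with integers $n_{kl}$ and $\mathbb Q$-independent $c_l$. The quoted fact shows that each $u_l=\exp(\sum_kn_{kl}b_k)$ is constant. Hence all $n_{kl}$ vanish, a contradiction. ∎

The critical set in Theorem 4 is compact and real analytic, so it is a finite union of connected analytic manifolds. The Gram matrix determines the $O(D)$-orbit. It therefore suffices to show that the Gram matrix is constant along every analytic arc $x(s)$ of critical points.

For a pair $e=\{i,j\}$, put $y_e=\beta\langle x_i,x_j\rangle$ and $z_e=m_im_j\exp(y_e)$. Criticality says that $\sum_{j\ne i}z_{ij}x_j=\lambda_ix_i$ with $\lambda_i\in F$. Since $\langle x_i,x_i\rangle=1$, we have in $\Omega_{F/\mathbb C}$
$$\sum_ez_e\,\mathrm dy_e=\beta\sum_i\lambda_i\langle x_i,\mathrm dx_i\rangle=0.$$
The energy $\sum_e z_e$ is constant along the arc, so $\sum_e\mathrm dz_e=0$. Subtracting gives $\sum_ez_e\,\omega(y_e)=0$.

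Write $y_e=\text{const}+\sum_kn_{ek}b_k$, with rational $n_{ek}$ and with $b_k$ as in Lemma 5. The lemma gives $\sum_ez_en_{ek}=0$ for every $k$. Therefore
$$\sum_ez_e(s)\big(y_e(s')-y_e(s'')\big)=0\qquad\text{for all }s,s',s''.$$
Subtract the case $s=s''$ from the case $s=s'$:
$$\sum_e\big(z_e(s')-z_e(s'')\big)\big(y_e(s')-y_e(s'')\big)=0.$$
Since the exponential is strictly increasing, every $y_e$ is constant. ∎

## 3. Proof of Theorem 3

Put $b=-\beta\in(0,2/3)$ and suppose that $Q\ge0$. We test $Q$ on indicators and coordinate functions, as is customary [MTG, CRMB, PRY].

Suppose the atoms lie in a closed half-circle. Stationarity at an extreme atom then forces exactly two antipodal atoms, and $f'(\pi)<0$ contradicts $Q\ge0$. So $q\ge3$ and all gaps are smaller than $\pi$.

**Three atoms.** Let the gaps be $\alpha_1\le\alpha_2\le\alpha_3<\pi$. Then $\alpha_2>\pi/2$ and $\alpha_2+\alpha_3\ge4\pi/3$. By stationarity, $m_im_jf(\alpha)$ has the same value $j_0>0$ for each gap $\alpha$ with endpoints $i,j$.

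The function $g=f'/f=\cot+\,b\sin$ is concave and decreasing on $[\pi/2,\pi)$. For the indicator $\xi$ of the atom between the gaps $\alpha_2$ and $\alpha_3$, we get the contradiction
$$Q(\xi)=2j_0\big(g(\alpha_2)+g(\alpha_3)\big)\le4j_0\,g(2\pi/3)=2\sqrt3\,j_0\,(b-\tfrac23)<0.$$

**At least four atoms.** Let $\chi=f*\mu$. Then $\chi(\theta_i)=0$, and testing $Q$ on indicators gives $\chi'(\theta_i)\ge m_if'(0)>0$. So $\chi$ has at least eight zeros.

In terms of modified Bessel functions,
$$f(x)=\sum_{k\ge1}(-1)^{k-1}a_k\sin kx,\qquad a_k=2kI_k(b)/b>0.$$
The power series of $I_k$ gives $I_{k+1}(b)\le bI_k(b)/(2k+2)$. Hence
$$\frac{a_{k+1}}{a_k}\le\frac1{3k},\qquad A_k:=\frac{ka_k}{a_1}\le\frac{k}{3^{k-1}(k-1)!}.$$
In particular, $A_1=1$, $A_2\le\frac23$, $A_3\le\frac16$, $A_4\le\frac2{81}$ and $\sum_{k\ge5}A_k<0.003$. Let $r_k=|\int e^{ikx}d\mu|\le1$.

*A bound on $r_1$.* The first Fourier mode of the vector $(\chi,\chi')/a_1$ is $r_1(\sin(x-x_0),\cos(x-x_0))$ for some $x_0$. Its $k$th mode has length at most $A_kr_k$. Choose an atom with $\cos(\theta_i-x_0)\le0$. At that atom, $(\chi,\chi')$ has nonpositive inner product with $(\sin(\theta_i-x_0),\cos(\theta_i-x_0))$. Thus
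$$r_1\le\sum_{k\ge2}A_kr_k\le A_2r_2+\Delta,\qquad \Delta:=r_3/6+0.028.\tag{4}$$

*A bound on $r_3$.* By Carathéodory's theorem, three atoms $z_1,z_2,z_3$, viewed as unit complex numbers, satisfy $\sum\lambda_jz_j=0$ with convex weights $\lambda_j$. Necessarily $\lambda_j\le\frac12$, so
$$|z_1+z_2+z_3|=\Big|\sum(1-2\lambda_j)z_j\Big|\le1.$$
Add four further zeros $z_4,\dots,z_7$ of $\chi$. The complete homogeneous symmetric polynomials $h_m$ in these seven numbers satisfy
$$|h_1|\le5,\qquad |h_2|=\tfrac12\Big|h_1^2+\sum z_j^2\Big|\le16,\qquad |h_m|\le\binom{m+6}{6}.$$
The divided difference of $z^m$ at these seven nodes is $0$ for $0\le m\le5$ and is $h_{m-6}$ for $m\ge6$. For $m<0$ it has modulus $|h_{-m-1}|$. The divided difference of $z^3\chi$, where $z=e^{ix}$, vanishes. So
$$a_3r_3\le\sum_{k\ge4}\big(|h_{k-3}|+|h_{k-4}|\big)a_kr_k,$$
and therefore
$$r_3\le\frac69r_4+\frac{21}{108}+\frac{100}{1620}+\frac{294}{29160}+\dots\le\frac23r_4+0.27.$$
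Here each omitted term is less than $1/9$ of the preceding one. Since $(\frac23r+0.27)^2-\frac12r^2$ increases on $[0,1]$,
$$r_3\le0.94,\qquad r_3^2-\tfrac12r_4^2\le0.38.\tag{5}$$

*Conclusion.* The inequality $Q(\cos\theta)+Q(\sin\theta)\ge0$ reads $\iint f'(x-y)(1-\cos(x-y))\,d\mu\,d\mu\ge0$. In Fourier terms, with $A_0=0$, this is
$$\frac12\le\sum_{k\ge1}(-1)^{k-1}B_kr_k^2,\qquad B_k=A_k+\frac{A_{k-1}+A_{k+1}}2.\tag{6}$$
We have $B_1\le\frac43$ and $A_2^2/B_2\le A_2^2/(\frac12+A_2)\le\frac8{21}$. By (4) and Cauchy–Schwarz,
$$r_1^2\le\Big(\frac8{21}+\frac{31}{84}\Big)\Big(B_2r_2^2+\frac{84}{31}\Delta^2\Big)=\frac34\Big(B_2r_2^2+\frac{84}{31}\Delta^2\Big).$$
So the first two terms of (6) total at most $\frac{84}{31}\Delta^2$. The next two total at most $\frac{A_2+A_4}2r_3^2+A_3(r_3^2-\frac12r_4^2)$. The remaining terms total at most $A_4/2+\sum_{k\ge5}A_k<0.016$. By (5), the right side of (6) is at most
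$$\frac{84}{31}\Big(\frac{0.94}6+0.028\Big)^2+\frac{28}{81}(0.94)^2+\frac{0.38}6+0.016<0.48.$$
This contradicts (6). ∎

## 4. Energy controls displacement

### A common phase space

For bounded measurable $X:(0,1)\to\mathbb R$, let $\mu_X$ be the law of $X$ modulo $2\pi$. We write $U_X$ and $E(X)$ for $U_{\mu_X}$ and $E(\mu_X)$. Consider
$$\dot X=u_X\circ X,\qquad u_X=v_{\mu_X}-\int v_{\mu_X}\,d\mu_X.\tag{7}$$
This is (2) in a rotating frame. In the unnormalized model the subtracted constant is zero. System (1) corresponds to *$n$-step functions*, which are constant on each interval $((i-1)/n,i/n)$. A *characteristic* is a solution of $\dot x=u_{X_t}(x)$.

The field $u_X$ is built from integrals of smooth functions against $\mu_X$, with denominators bounded away from zero. This gives the following standard facts, with constants depending only on $\beta$.

* The maps $X\mapsto u_X$ and $X\mapsto U_X$ are bounded and Lipschitz from $L^1$ to each $C^\ell(\mathbb T)$.
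* We have $\frac d{ds}\big|_{s=0}u_{X+s\xi}(x)=\int_0^1k_X(x,X(a))\,\xi(a)\,da$, where $X\mapsto k_X$ is bounded and Lipschitz from $L^1$ to $C^1(\mathbb T^2)$.
* The right side of (7) has a bounded Lipschitz derivative on $L^\infty$. So its flow $\Psi_t$ satisfies, in the $L^\infty$ norm,
$$\|D\Psi_t\|,\quad\|(D\Psi_t)^{-1}\|,\quad\operatorname{Lip}(D\Psi_t)\ \le\ e^{C_0t}\qquad(t\ge1).\tag{8}$$

We also take $C_0\ge\sup_X\|u_X'\|_\infty$. The flow conserves $\int X$. Since $\int U_\mu'\,d\mu=0$,
$$\frac{dE}{dt}=\int\frac{(U_\mu')^2}{Z_\mu}\,d\mu.\tag{9}$$

Let $\mathcal M$ be the set of nondecreasing $X$ with oscillation at most $2\pi$ and $|\int X|\le4\pi$. It is invariant and compact in $L^1$, and it represents every probability measure on $\mathbb T$. Let $\mathcal C\subset\mathcal M$ be the compact set on which $\mu_X$ is stationary. Balls and distances in $\mathcal M$ refer to $L^1$.

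No Fourier coefficient of $W$ vanishes, so $U_\mu$ is constant only when $\mu$ is uniform. Otherwise the analytic function $U_\mu'$ has finitely many zeros. Hence each $X\in\mathcal C$ is either a step function or an affine function $X(a)=2\pi a+\text{const}$.

**Proposition 6.** *Let $\beta\ne0$. For every $\delta>0$ there is $\eta>0$ such that every trajectory segment in $\mathcal M$ with energy gain at most $\eta$ has diameter at most $\delta$. If its duration is at least $1$, it also lies within distance $\delta$ of $\mathcal C$.*

*Proof.* The right side of (9) is uniformly Lipschitz in time. It therefore tends to zero uniformly on segments whose durations are bounded below and whose energy gains tend to zero. By compactness, this proves the second assertion.

Suppose the first assertion fails. Take segments $\Gamma_l$ with diameter at least $\delta$ and energy gain tending to zero. Their durations are bounded below, because speeds are bounded. A subsequence converges in the Hausdorff metric to a compact connected set $\Gamma\subset\mathcal C$ of diameter at least $\delta$. All points of $\Gamma$ have the same mean, so at most one is affine.

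Pick a step function $X^0\in\Gamma$. The zeros of $U'_{X^0}$ have finite order. By Rolle's theorem, the number of zeros of $U_X'$ on $\mathbb T$ is bounded for $X$ in some open ball $B$ around $X^0$. Choose $X^*\in\Gamma\cap B$ with the largest number of values, and call them $\theta_1<\dots<\theta_q$.

Choose nondegenerate compact intervals $I_j\subset(\theta_j,\theta_{j+1})$ on which $U'_{X^*}$ does not vanish. Take a closed ball $B'\subset B$ around $X^*$, of radius less than $\delta/2$, so small that every $X\in B'$ has two properties:

* $|U_X'|\ge c>0$ on $\bigcup I_j$;
* $X$ gives positive mass to each of the $q$ components of $\mathbb R\setminus\bigcup I_j$.

By maximality of $q$, each $X\in\Gamma\cap B'$ has exactly one value in each component and no other values.

For large $l$, the segment $\Gamma_l$ has a subsegment in $B'$ that joins a point tending to $X^*$ to the boundary of $B'$. A Hausdorff limit $\Gamma'\subset\Gamma\cap B'$ of these subsegments is connected and has more than one point.

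Let $\psi_j$ be smooth, equal to $0$ to the left of $I_j$ and to $1$ to its right. Inside $B'$, (9) gives
$$\Big|\frac d{dt}\int\psi_j(X_t)\Big|\le C\,\big|\{a:X_t(a)\in I_j\}\big|\le C'\frac{dE}{dt}.$$
Hence $\int\psi_j(X)$ is constant on $\Gamma'$. So all points of $\Gamma'$ have the same $q$ masses.

By Theorem 4 with $D=2$, the cosines of the differences of their values have finitely many possibilities. The values are bounded and their mean is fixed, so $\Gamma'$ is finite. This is a contradiction. ∎

**Proof of Theorem 2(a).** The energy is monotone and bounded. By Proposition 6, $X_t$ is Cauchy in $L^1$ and its limit lies in $\mathcal C$. ∎

## 5. Two trajectories near an equilibrium

From now on, $\beta>-2/3$ and $\beta\ne0$. Since $f'(0)>0$, there are $\ell_0\in(0,1)$ and $\kappa_0>0$ such that
$$v_\mu'\le-2\kappa_0\quad\text{on every arc of length at most }\ell_0\text{ containing }\operatorname{supp}\mu.\tag{10}$$

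Fix $X^*\in\mathcal C$, with law $\mu^*$ and field $u_*=u_{X^*}$. Its set of *repellers*,
$$\mathcal R=\{r\in\mathbb T:u_*(r)=0,\ u_*'(r)>0\},$$
is finite. It is empty when $\mu^*$ is uniform. For $\varepsilon>0$, put $J_r=(r-\varepsilon,r+\varepsilon)$ and $J_r^+=(r-2\varepsilon,r+2\varepsilon)$. Let $J$ and $J^+$ be their unions over $\mathcal R$, also viewed as periodic subsets of $\mathbb R$.

**Proposition 7.** *There are constants $\varepsilon,\delta,\kappa,\gamma,C>0$ and a smooth $\varphi:\mathbb T\to\mathbb R$ with $\|\varphi\|_\infty=1$, depending only on $X^*$ and $\beta$, for which the following statements hold. The constant $\delta$ may be decreased freely.*

(a) *The arcs $J_r^+$ are disjoint. If $\|X-X^*\|_1\le\delta$, then $u_X'\ge\kappa$ on $J^+$, and $u_X$ points strictly outward at the endpoints of every $J_r$ and $J_r^+$. In particular, characteristics cannot enter these arcs.*

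(b) *Suppose $\mu^*=\delta_\theta$, and let $I$ be the arc of length $\ell_0$ centered at $\theta$. While $\|X_t-X^*\|_1\le\delta$, we have $u_{X_t}'\le-\kappa_0$ on $I$, and every characteristic outside $J$ enters $I$ within time $C$ and stays there.*

(c) *Let $X_t,Y_t\in\mathcal M$ be trajectories that stay within distance $\delta$ of $X^*$ for $0\le t\le T$. Assume one of the following.*

* **(P)** *Both are $n$-step functions. There are a set $S\subset\mathcal R$ and labels $(i_r)_{r\in S}$ such that, in both systems and throughout $[0,T]$, particle $i_r$ lies in $J_r$ and no other particles lie in $J$. If $\mu^*$ is a Dirac mass, then $S\ne\emptyset$.*
* **(D)** *The measure $\mu^*$ is not a Dirac mass, and throughout $[0,T]$ the laws of $X_t$ and $Y_t$ have densities at most $\delta$ on $J^+$.*

*If $|\tau|\le\varepsilon/2$ and $\|X_0-Y_0-\tau\varphi(Y_0)\|_\infty\le\varepsilon|\tau|$, then*
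$$|\tau|\le Ce^{-\gamma T}.$$

*Proof.* We choose $\varepsilon$ small first, and then $\delta$. Parts (a) and (b) follow from the continuity of $X\mapsto u_X$ in $C^1$. For (b), note that the only zeros of $u_*$ are the attractor $\theta$ and the repeller $\theta+\pi$.

For (c), put $S=\emptyset$ in case (D). Below, $C$ is independent of $\varepsilon,\delta,n,T$. The symbol $o(1)$ denotes a quantity that tends to zero as $\delta\to0$ with $\varepsilon$ fixed, uniformly in everything else.

**Step 1: the linear operator.** Let $K\xi(x)=\int k_{X^*}(x,X^*(a))\xi(a)\,da$. On $L^1(0,1)\oplus\mathbb R^S$, define
$$A_S(\xi,\zeta)=\Big(u_*'(X^*)\,\xi+(K\xi)(X^*),\ \big(u_*'(r)\zeta_r+K\xi(r)\big)_{r\in S}\Big).$$
Thus $A_\emptyset$ is the linearization of (7) at $X^*$.

Suppose $\mu^*$ is not a Dirac mass. We claim that $A_\emptyset$ has an eigenvalue $\lambda>0$ with an eigenfunction $\varphi(X^*)$, where $\varphi$ is smooth and $\|\varphi\|_\infty=1$.

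If $\mu^*$ is uniform, take $\varphi=\cos$. The eigenvalue is $(2\pi Z_{\mu^*})^{-1}\int_{\mathbb T} f(x)\sin x\,dx>0$.

If $\mu^*=\sum m_i\delta_{\theta_i}$, consider functions of the atoms. On these, the linearization before subtracting the mean is
$$(L\xi)_i=-Z_{\mu^*}(\theta_i)^{-1}\sum_jm_jf'(\theta_i-\theta_j)(\xi_i-\xi_j).$$
This operator is self-adjoint for the weights $m_iZ_{\mu^*}(\theta_i)$, with quadratic form $-Q/2$. It has a positive eigenvalue, by Theorem 3 for $\beta<0$ and by [PRY] for $\beta>0$. Since $L$ kills constants, subtracting the mean from an eigenvector gives an eigenvector of $A_\emptyset$. This proves the claim.

If instead $\mu^*=\delta_\theta$, then $S=\{\theta+\pi\}$. In this case choose $\varphi$ with $\varphi(\theta)=0$ and $\varphi(\theta+\pi)=1$, and put $\lambda=u_*'(\theta+\pi)$.

Each $A_S$ is a compact perturbation of an operator with finite spectrum, so its spectrum is countable. Choose $\gamma\in(0,\lambda)$ such that the line $\operatorname{Re}z=\gamma$ misses the spectra of all the finitely many $A_S$. Write $A=A_S$, and let $P$ be its spectral projection onto $\operatorname{Re}z>\gamma$. Then
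$$Pz^*\ne0,\qquad\text{where } z^*=\big(\varphi(X^*),(\varphi(r))_{r\in S}\big).\tag{11}$$
Indeed, in the Dirac case $z^*$ is an eigenvector with eigenvalue $\lambda$. In the other cases $A$ is triangular, so the first component of $Pz^*$ is $\varphi(X^*)$.

**Step 2: the exceptional labels.** Let $N\subset(0,1)$ consist of the points within $\sqrt\delta$ of $0$, of $1$, or of a jump of $X^*$. Then $|N|=o(1)$. By monotonicity, for $a\notin N$ the value $X_t(a)$ lies between the averages of $X_t$ over $[a-\sqrt\delta,a]$ and $[a,a+\sqrt\delta]$. The same holds for $Y_t$. Hence
$$|X_t-X^*|+|Y_t-X^*|\le C\sqrt\delta\qquad\text{off }N.$$

Put $\xi_t=X_t-Y_t$ and $z_t=(\xi_t,(\xi_t(i_r))_{r\in S})$. We have $\|\xi_0\|_\infty\le2|\tau|\le\varepsilon$. In particular, the two copies of particle $i_r$ lie in the same lift of $J_r$. Write
$$\dot\xi=\big(u_X(X)-u_X(Y)\big)+(u_X-u_Y)(Y).$$
The first term is $(u_*'(X^*)+o(1))\xi$ off $N$, and is $O(|\xi|)$ on $N$. At the label $i_r$ it is $(u_*'(r)+O(\varepsilon)+o(1))\xi$. For the second term, integrating the derivative of $u$ along the segment from $Y$ to $X$ gives
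$$\|u_X-u_Y-K\xi\|_\infty\le o(1)\|\xi\|_1+C\|\xi1_N\|_1.$$
Also $\|K\xi\|_{C^1}\le C\|\xi\|_1$. Therefore $\dot z=Az+g$, where
$$\|g_t\|\le(C\varepsilon+o(1))\|z_t\|+C\|\xi_t1_N\|_1.\tag{12}$$
The last term has no small coefficient. The next two steps control it using the history of the trajectories.

**Step 3: slow stretching outside $J$.** Let $\Phi_{s,t}$ be the flow of the field $u_{X_t}$ on $\mathbb R$. We claim that
$$0<\Phi_{s,t}'(x)\le C_\varepsilon e^{\gamma(t-s)/2}\qquad(x\notin J,\ 0\le s\le t\le T).\tag{13}$$
By (a), $x_t=\Phi_{s,t}(x)$ stays outside $J$. For fixed $\sigma>0$,
$$\frac d{dt}\log\frac{\Phi_{s,t}'(x)}{\sqrt{u_*(x_t)^2+\sigma^2}}=\frac{\sigma^2u_*'(x_t)}{u_*(x_t)^2+\sigma^2}+o(1).$$
The function $u_*$ has no zero on the compact set $\{x\in\mathbb T\setminus J:u_*'(x)\ge\gamma/4\}$. So we can choose $\sigma=\sigma(\varepsilon)$ such that the fraction on the right is at most $\gamma/4$ outside $J$. This proves (13) for small $\delta$.

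Inside $J$ we will use only the identity
$$\int_0^{2\pi}\Phi_{s,t}'(x)\,dx=2\pi.\tag{14}$$

**Step 4: the influence of the exceptional labels.** Differentiating $\Phi_{s,t}(Y_s)$ in $s$ gives, at each label,
$$|\xi_t|\le\Big|\int_{Y_0}^{X_0}\Phi_{0,t}'(y)\,dy\Big|+C\int_0^t\Phi_{s,t}'(Y_s)\,\|\xi_s\|_1\,ds.$$
We integrate this over $N$. Wherever the argument of $\Phi'$ lies outside $J$, we apply (13) and gain the factor $C_\varepsilon|N|=o(1)$.

In case (P), this covers every particle other than the $i_r$. Indeed, an interval of length at most $\varepsilon$ with endpoints outside $J$ does not meet $J$. The particles $i_r$ contribute at most $|N|\,\|z_t\|$ to $\|\xi_t1_N\|_1$ directly.

In case (D), (14) and the density bound give
$$\int_{\{a:\,Y_s(a)\in J\}}\Phi_{s,t}'(Y_s(a))\,da\le2\pi\delta.$$
Moreover, a given $y\in J$ lies between $X_0(a)$ and $Y_0(a)$, modulo $2\pi$, only for a set of labels of measure at most $2\delta\|\xi_0\|_\infty$. By (14), the points $y\in J$ contribute at most $4\pi\delta\|\xi_0\|_\infty$ to the integral of the first term.

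In both cases we obtain
$$\|\xi_t1_N\|_1\le o(1)\Big(\|z_t\|+e^{\gamma t/2}|\tau|+\int_0^te^{\gamma(t-s)/2}\|z_s\|\,ds\Big).$$
Write $|z|_\gamma=\sup_{0\le t\le T}e^{-\gamma t}\|z_t\|$. Combining the last bound with (12) gives
$$|g|_\gamma\le(C\varepsilon+o(1))\big(|z|_\gamma+|\tau|\big).\tag{15}$$

**Step 5: conclusion.** We use the Lyapunov–Perron formula
$$z_t=e^{tA}(1-P)z_0+e^{(t-T)A}Pz_T+\int_0^te^{(t-s)A}(1-P)g_s\,ds-\int_t^Te^{(t-s)A}Pg_s\,ds.$$
We have $\|z_0\|\le C|\tau|$ and $\|z_T\|\le C$. The spectral gap at $\gamma$ gives
$$|z|_\gamma\le C\big(|\tau|+e^{-\gamma T}+|g|_\gamma\big),\qquad\|Pz_0\|\le C\big(e^{-\gamma T}+|g|_\gamma\big).$$
With (15), for small $\varepsilon$ and $\delta$, this yields
$$\|Pz_0\|\le(C\varepsilon+o(1))|\tau|+Ce^{-\gamma T}.$$
On the other hand, the hypothesis on $X_0-Y_0$ gives $\|z_0-\tau z^*\|\le(C\varepsilon+o(1))|\tau|$. By (11), choosing $\varepsilon$ and then $\delta$ small proves (c). ∎

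### A finite cover

Cover $\mathcal C$ by finitely many balls of radii $\delta_\alpha/4$ around points $X_\alpha\in\mathcal C$, where $\delta_\alpha$ comes from Proposition 7. Call $\alpha$ *Dirac* if the law of $X_\alpha$ is a Dirac mass. We arrange that, for non-Dirac $\alpha$, the closed $\delta_\alpha$-ball contains no point whose law is a Dirac mass. By Proposition 6, there is $\eta>0$ such that:

**(★)** *On any time interval of length at least $1$ with energy gain at most $\eta$, the trajectory stays within distance $\delta_\alpha/2$ of a single $X_\alpha$.*

All constants attached to this cover depend only on $\beta$.

## 6. Proof of Theorem 1

Represent $x(0)$ in $[0,2\pi)^n$ and sort its coordinates to obtain an $n$-step function in $\mathcal M$. Let $R$ bound the number of repellers of every $X_\alpha$. Fix an integer $N_0>(\max E-\min E)/\eta$. Put $t_j=\Lambda^jL$, where $L\ge1$ and $\Lambda=\Lambda(\beta)$ will be large.

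Call $x(0)$ *separated* if all pairwise distances on $\mathbb T$ are at least $e^{-L}$. By (3), the density of $x_i(0)-x_j(0)$ has variation at most $M$, so it is bounded by $2M$. Hence
$$\mathbb P(x(0)\text{ is not separated})\le2n^2Me^{-L}.\tag{16}$$

**Step 1: every separated trajectory has a quiet interval.** Among the $N_0$ blocks $[t_j,t_{j+R+2}]$ with $j=0,R+2,\dots,(N_0-1)(R+2)$, one has energy gain at most $\eta$. On this block, (★) holds for some $\alpha$.

Suppose two particles lie in the same $J_r$ at time $t_{j+1}$. By Proposition 7(a), they have been there since time $t_j$, and their distance is at least
$$\exp\big(-L-C_0t_j+\kappa(\Lambda-1)t_j\big).$$
For large $\Lambda$ this exceeds $2\pi$, which is impossible. So each $J_r$ contains at most one particle at time $t_{j+1}$.

The number of particles in $J$ is nonincreasing on the block. It therefore has the same value at two consecutive times among $t_{j+1},\dots,t_{j+R+2}$. On the corresponding interval $[t_i,t_{i+1}]$, the set $S$ of occupied repellers and their occupants $i_r$ do not change.

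Call $(i,\alpha,S,(i_r))$ a *type* of $x(0)$. There are at most $C(n+1)^R$ types, and every separated point has at least one. A type is *good* if $\alpha$ is Dirac and $S=\emptyset$, and *bad* otherwise.

For a good type and large $\Lambda$, Proposition 7(b) puts all particles in an arc of length $\ell_0$ by time $t_{i+1}$. By (10), their diameter then decays forever at rate at least $2\kappa_0$.

**Step 2: each bad type is unlikely.** Fix a bad type. Put $t=t_i$ and $T=(\Lambda-1)t$. Partition $[0,2\pi)^n$ into cubes of side
$$h\in\big[\tfrac12e^{-C_1t},e^{-C_1t}\big],$$
where $C_1$ is large and independent of $\Lambda$.

Let $B$ be the set of separated points of this type in one cube, and suppose $\bar x\in B$. Since $h<e^{-L}/2$, the order of the coordinates is constant on the cube. We can thus identify the cube isometrically with a cube of $n$-step functions. Set
$$w=D\Psi_t(\bar x)^{-1}\varphi(\Psi_t\bar x),\qquad\tau_0=he^{-C_0t}/n.$$
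By (8), $\tau_0\|w\|_\infty\le h/n$.

Suppose $x,y\in B$ and $x-y=\tau w$ with $|\tau|\le\tau_0$. For large $C_1$, we have $|\tau|\le\varepsilon/2$, and (8) gives
$$\|\Psi_tx-\Psi_ty-\tau\varphi(\Psi_ty)\|_\infty\le Ce^{2C_0t}h|\tau|\le\varepsilon|\tau|.$$
Case (P) of Proposition 7(c) applies on $[t_i,t_{i+1}]$. It gives $|\tau|<\sigma:=2Ce^{-\gamma T}$.

Consequently the translates $B+l\sigma w$, for integers $0\le l\le\tau_0/\sigma$, are disjoint. They lie in a box of volume at most $(1+1/n)^nh^n\le3h^n$. So, for large $\Lambda$,
$$\frac{|B|}{h^n}\le\frac{3\sigma}{\tau_0}\le Cn\,e^{(C_0+C_1-\gamma(\Lambda-1))t}\le ne^{-L}.$$

Let $\bar p$ be obtained by averaging $p$ over each cube. Averaging one coordinate at a time and using (3) gives $\|p-\bar p\|_1\le nMh$. Hence the type has probability at most
$$ne^{-L}+nMh\le2nMe^{-L}.$$

**Step 3: conclusion.** Sum over the bad types and add (16). Outside an event of probability at most $CMn^{R+2}e^{-L}$, all particles lie in an arc of length $\ell_0$ by time $\Lambda^{N_0(R+2)}L$.

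Given $t$ as in the theorem, choose $L$ so that this time equals $t/2$. If $t\ge C\log(nM)$ with $C$ large, then $L\ge1$ and the exceptional probability is at most $e^{-L/2}$. Outside that event, the diameter at each time $s\ge t$ is at most $e^{-2\kappa_0(s-t/2)}\le e^{-\kappa_0s}$. ∎

## 7. Proof of Theorem 2(b) and (c)

For $\rho\in\mathcal D^k$, let $F_\rho(x)=\int_0^x\rho$, and let $X^\rho\in\mathcal M$ be the restriction of $F_\rho^{-1}$ to $[0,1]$.

By (★), the trajectory of $X^\rho$ eventually stays within $\delta_\alpha/2$ of some $X_\alpha$. From then on, no characteristic enters $J^+$, and the density along characteristics in $J^+$ decays at rate at least $\kappa$. So $\rho$ belongs to one of the countably many sets
$$\mathcal B(\alpha,m)=\Big\{\rho:\ \|\Psi_tX^\rho-X_\alpha\|_1\le\tfrac{\delta_\alpha}2\ \text{ and }\ \tfrac{d\mu_t}{dx}\le\delta_\alpha\text{ on }J^+,\ \text{for all }t\ge m\Big\}.$$
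Here $m\ge1$ is an integer and $\mu_t$ is the law of $\Psi_tX^\rho$.

**Dirac centers give exponential convergence.** Let $\alpha$ be Dirac and $t$ large. At time $t/2$, the mass in $J$ is $O(e^{-\kappa t/2})$. By Proposition 7(b), all other mass lies at time $t$ in an arc of length $O(e^{-\kappa_0t/2})$. Thus $\inf_yd_1(\mu_t,\delta_y)$ decays exponentially.

This quantity is invariant under rotations, and
$$\int|v_\mu|\,d\mu\le C\inf_yd_1(\mu,\delta_y).$$
So the solution in the original frame has exponentially decaying speed. It therefore converges exponentially to a fixed Dirac mass.

**Openness.** On the closed balls with non-Dirac centers, $E\le\max E-c$ for some $c>0$. If $\rho\in\mathcal G$, its energy exceeds this level at some finite time. The same is then true of all nearby densities. By monotonicity of the energy, they can only belong to sets $\mathcal B(\alpha,m)$ with $\alpha$ Dirac. Hence $\mathcal G$ is open.

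**Non-Dirac centers give Lipschitz hypersurfaces.** Fix a non-Dirac $\alpha$ and a density $\bar\rho\in\mathcal B=\mathcal B(\alpha,m)$. Put $\bar X=X^{\bar\rho}$ and
$$w=D\Psi_m(\bar X)^{-1}\varphi(\Psi_m\bar X).$$
In both time directions, the flow preserves the class of continuous functions with $X(1)=X(0)+2\pi$. So $w$ is continuous and $w(0)=w(1)$. We can therefore choose a smooth, nonconstant, periodic $H$ such that $-H(\bar X)/\bar\rho(\bar X)$ is as uniformly close to $w$ as we wish.

*Claim.* There are a neighborhood $\mathcal N$ of $\bar\rho$ and $\varepsilon_1>0$ with the following property. If $\rho_1,\rho_2\in\mathcal B\cap\mathcal N$ and
$$\rho_2-\rho_1=\tau H'+g,\qquad\|g\|_\infty\le\varepsilon_1|\tau|,$$
then $\tau=0$.

Take $\varepsilon_1<\|H'\|_\infty/2$, so that $|\tau|$ is small when $\mathcal N$ is small. Let
$$Y=X^{\rho_1},\qquad X(a)=F_{\rho_2}^{-1}\big(a-\tau H(0)\big).$$
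The function $X$ has law $\rho_2$ and differs from $X^{\rho_2}$ by a shift of labels. By monotonicity and periodicity, $\|\Psi_tX-\Psi_tX^{\rho_2}\|_1=2\pi|\tau H(0)|$ for all $t$. So, for small $\mathcal N$, the trajectories of $X$ and $Y$ stay within $\delta_\alpha$ of $X_\alpha$ and satisfy (D) for all $t\ge m$.

With $G(x)=\int_0^xg$, we have
$$F_{\rho_1}(X)+\tau H(X)+G(X)=F_{\rho_1}(Y).$$
By the mean value theorem, $\|X-Y-\tau w\|_\infty$ is at most an arbitrarily small multiple of $|\tau|$, provided we choose $H$ suitably and then take $\varepsilon_1$ and $\mathcal N$ small. By (8), we may thus arrange that
$$\|\Psi_mX-\Psi_mY-\tau\varphi(\Psi_mY)\|_\infty\le\varepsilon|\tau|.$$
Proposition 7(c), with $T\to\infty$, gives $\tau=0$. This proves the claim.

Now choose a closed hyperplane complementary to $H'$ in the space of mean-zero $C^k$ functions. Write the difference of two points of $\mathcal B\cap\mathcal N$ as $\tau H'+g$, with $g$ in this hyperplane. The claim gives $|\tau|\le\|g\|_{C^k}/\varepsilon_1$. So $\mathcal B\cap\mathcal N$ is a Lipschitz graph over a subset of the hyperplane. By McShane's extension theorem, it lies in a Lipschitz hypersurface. By separability, countably many such hypersurfaces cover $\mathcal D^k\setminus\mathcal G$.

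Each hypersurface is closed and nowhere dense, so $\mathcal G$ is dense by Baire's theorem. For each hypersurface there is also an open set of directions such that every line in one of these directions meets it at most once. The Cameron–Martin space of a nondegenerate Gaussian measure is dense, so it contains such a direction. Disintegrating along that direction shows that the hypersurface is null. This proves (b).

**Proof of (c).** Given $\delta>0$, take $\eta$ from Proposition 6, and choose $T$ with $E(\mu_T)>\max E-\eta$. Almost surely $d_1(\mu_0^n,\mu_0)\to0$. By Grönwall's inequality, $d_1(\mu_t^n,\mu_t)\to0$ uniformly on $[0,T]$. In particular, $E(\mu_T^n)>\max E-\eta$ for large $n$. By Proposition 6, both solutions move by at most $\delta$ after time $T$. Hence $\limsup_n\sup_td_1(\mu_t^n,\mu_t)\le2\delta$, and $\delta$ was arbitrary. ∎
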